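# Chow quotients as moduli of logarithmic leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascher and Molcho proved that the stacky Chow quotient of a projective toric variety by a subtorus is the moduli stack of logarithmic stable toric varieties. We remove both toric hypotheses. The target may be any projective toroidal variety. The subtorus is replaced by any algebraically integrable subbundle of the logarithmic tangent bundle that has constant rank on each stratum. We prove that the normalized Chow variety of leaves is the coarse space of a proper, irreducible, log smooth Deligne–Mumford stack, and that this stack represents an intrinsic logarithmic moduli problem. The rank condition is necessary for our structure theorem. The result applies to actions of arbitrary connected algebraic groups satisfying the corresponding rank conditions, and for linear groups it shows that the normalized Chow quotient is toroidal.

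## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero.

### 1.1. Previous results

Kapranov, Sturmfels and Zelevinsky [KSZ] described the Chow quotient of a projective toric variety $V$ by a subtorus $H$. For $\dim H=1$, Chen and Satriano [CS] identified its normalization with a coarse moduli space of stable log maps. Building on Olsson [Ol], Ascher and Molcho [AM] treated subtori of any dimension. They proved that the stack of logarithmic stable toric varieties over $V$ is the toric Chow quotient stack. In particular it is log smooth, proper and irreducible, and it is the normalization of the main component of the Alexeev–Brion stack [AB].

To my knowledge, this remains the most general theorem identifying a Chow quotient with a space of logarithmic maps. Two other results are close to ours.

* Molcho [Mo] constructs a universal weak semistable reduction of a proper surjective log smooth morphism of toroidal embeddings. There the toroidal base and the morphism to it are given in advance.
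* When there is no boundary, Reeb stability shows that the leaf space of a regular algebraically integrable foliation is an orbifold; see [AC, §7].

Some hypothesis is needed. Chow quotients of Grassmannians by tori are already very singular [KT]; see [SO] for recent work on such quotients.

### 1.2. Definitions

Log schemes and log stacks are fine, saturated and locally of finite type over $k$. Their fibre products are taken in this category. The symbols $T$ and $\Omega$ denote *logarithmic* tangent and cotangent sheaves, and $\overline M=M/\mathcal O^*$. Saturated morphisms are integral by convention. Points are closed unless stated otherwise.

Let $V\subset\mathbb P^N$ be an irreducible projective toroidal (that is, log smooth) variety of dimension $n$, with boundary $\partial V$ and interior $V^\circ$. Its *strata* are the connected components of the loci where $\overline M_V^{gp}$ has a given rank. They are smooth, and we give them the trivial log structure. For $v$ in a stratum $W$ there is an exact sequence

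$$0\to \operatorname{Hom}(\overline M^{gp}_{V,v},k)\to T_V(v)\to T_W(v)\to0. \tag{1}$$

Call a subbundle $F\subset T_V$ **equiregular** if $F|_W\to T_W$ has constant rank on each stratum $W$. This rank may depend on $W$. Put $r=\operatorname{rk}F$ and $q=n-r$. We call $F$ *algebraically integrable* if it annihilates $q$ algebraically independent rational functions. It is then closed under the Lie bracket.

Assume that $F$ is algebraically integrable. Let $d$ be the degree of the closure of a general leaf, and let $\chi$ be the Euler characteristic of the structure sheaf of its normalization. Let $Y$ be the normalization of the closure of the set of general leaves in the Chow variety of $V$. The rational map $V\dashrightarrow Y$ is usually not a morphism.

A *branchvariety* of $V$ is a reduced scheme with a finite map to $V$. Flat families of branchvarieties form a disjoint union of proper Deligne–Mumford stacks [AlK, Theorem 0.4]. Let $\mathcal Y$ be the normalization of the closure, in this stack, of the set of normalized general leaves. It carries a family

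$$\mathcal Y\xleftarrow{\ \pi\ }\mathcal U\xrightarrow{\ e\ }V.$$

Put $\partial\mathcal U=e^{-1}(\partial V)$. Let $\partial\mathcal Y$ be the closed locus over which $\partial\mathcal U$ contains a component of the fibre.

**Definition.** A *family of stable log leaves* over a log scheme $S$ is a pair of log morphisms $\rho:X\to S$ and $f:X\to V$ such that:

1. $\rho$ is proper, log smooth and saturated, with nonempty geometrically connected fibres;
2. $df$ maps $T_{X/S}$ isomorphically onto $f^*F$;
3. $X\to S\times V$ is finite on underlying schemes.

Its *degree* is the degree of $f^*\mathcal O(1)$ on the fibres. The Lie bracket gives the Bott connection on $T_V/F$ along $F$, and hence a logarithmic connection on $f^*(T_V/F)$ along each fibre. The family has *trivial holonomy* if on each closed fibre this bundle is generated by global horizontal sections.

### 1.3. Results

**Theorem A.** Let $F\subset T_V$ be algebraically integrable and equiregular.

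1. $\mathcal Y$ is a proper irreducible Deligne–Mumford stack with coarse space $Y$. With the boundaries above, $\mathcal Y$ and $\mathcal U$ are log smooth. The map $\pi$ is log smooth and saturated. The map $e$ is a proper birational log étale monomorphism of log stacks, and $T_{\mathcal U/\mathcal Y}=e^*F$.
2. For every family of stable log leaves, $f$ factors uniquely through $\mathcal U$. If the holonomy is trivial, this factorization lies over a unique map $S\to\mathcal Y$, and $X\to\mathcal U\times_{\mathcal Y}S$ is a finite Kummer étale cover.
3. The log stack $\mathcal Y$ represents families of stable log leaves of degree $d$ with trivial holonomy.
4. If $\chi=\pm1$, then every family of stable log leaves has trivial holonomy, and $Y$ is toroidal.

Uniqueness is up to unique 2-isomorphism. Proposition 7.1 shows that a subbundle satisfying the conclusion of part 1 must be equiregular.

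**Corollary B.** Let a connected algebraic group $H$ act on $V$, preserving $\partial V$. Suppose that $\mathfrak h\otimes\mathcal O_V\to T_V$ has constant rank, and that within each stratum all orbits have the same dimension. Then Theorem A applies to the image $F$, and $Y$ is the normalized Chow quotient of $V$ by $H$. Moreover:

1. Every family parametrized by $\mathcal Y$ has a unique $H$-action over its base making $f$ equivariant.
2. If $H$ is linear, then $Y$ is toroidal and $\mathcal Y$ represents all stable log leaves of degree $d$.
3. If $H$ is a torus acting faithfully, then $\mathcal Y$ is the stack of logarithmic stable toric varieties over $V$ having the type of a general orbit closure. It is the normalization of the main component of the Alexeev–Brion stack.

For toric $V$ and a subtorus $H$ the hypotheses are automatic, and we recover the main theorem of [AM]. The new cases include non-toric targets, reductive and semiabelian groups, and foliations that come from no group action.

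In [AM] the quotient is known beforehand to be toric. Here its toroidal structure has to be produced. The main step (§4, Steps 3 and 4) shows that the logarithmic derivations transverse to $F$ preserve a finite cover of each completed local ring of $Y$.

Several ingredients are adapted from earlier work. The principle that stability under logarithmic derivations forces monomiality appears in [ATW]. Section 3 is a Poincaré–Dulac argument combined with Chevalley's replicas; its normal form is a toroidal foliation of the kind studied in [CC]. Step 6 of §4 is a variant of the flatness argument in [AM, Mo]. The main theorem of [AM] is not used.

### 1.4. Standard facts

We use the following facts from [Ka, Og, Ts, Il]. A *log point* is $\operatorname{Spec}k$ with a log structure. It is *standard* if $\overline M=\mathbb N$.

**(L1)** A variety with boundary that is formally toric at every point is étale locally toric, by Artin approximation, and hence log smooth. A map of log smooth $S$-schemes is log smooth (respectively log étale) if its map on relative log tangent bundles is surjective (respectively bijective).

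**(L2)** A log smooth integral morphism is flat. It is saturated exactly when its fibres are reduced. In that case base change commutes with taking underlying schemes, and the strict locus is dense in each fibre. The maps on stalks of $\overline M$ are then injective and exact, with torsion-free cokernel on groups. A quasi-compact log smooth scheme over a standard log point becomes saturated after base change along a suitable multiplication map of $\mathbb N$.

**(L3)** Kummer étale maps are open. Finite Kummer étale covers have locally constant degree, and those of degree one are isomorphisms.

We also use **Seidenberg's theorem** [Se]: every derivation of a noetherian domain containing $\mathbb Q$ preserves its normalization.

## 2. Derivations of complete local rings

In this section $(R,\mathfrak m)$ and $R'$ are complete noetherian local normal $k$-domains with residue field $k$. A derivation of $\operatorname{Frac}R$ means an element of $\operatorname{Der}_k(R)\otimes_R\operatorname{Frac}R$. These form a vector space of dimension $\dim R$. Differentials are taken in its dual.

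**Lemma 2.1 (constants).** Let $R\to R'$ be local, with $\dim R'=\dim R+\dim R'/\mathfrak mR'$. The elements of $\operatorname{Frac}R'$ killed by all $R$-linear derivations form a finite extension $K_1$ of $\operatorname{Frac}R$. The ring $K_1\cap R'$ is the integral closure of $R$ in $K_1$.

*Proof.* Lifting parameters of the closed fibre makes $R'$ a finite extension of $R[[s_1,\dots,s_a]]$. The $R$-linear derivations are spanned by the $\partial/\partial s_i$. The constants of $\operatorname{Frac}(R[[s]])$ are $\operatorname{Frac}R$, as one sees in the field of iterated Laurent series.

Differentiating the minimal polynomial over $\operatorname{Frac}(R[[s]])$ of a constant $g$ shows that its coefficients are constant. So $g$ is algebraic over $\operatorname{Frac}R$, of bounded degree. If $g\in R'$, these coefficients lie in $R[[s]]$, hence in $R$. Conversely, elements of $K_1$ integral over $R$ lie in $R'$ by normality. ∎

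**Lemma 2.2 (flow box).** Let $E_1,\dots,E_a$ be commuting derivations of $R$, with common kernel $R_0$. Suppose $s_1,\dots,s_a\in\mathfrak m$ and the matrix $(E_is_j)$ is invertible. After changing the $s_j$, we have $R=R_0[[s]]$ and $E_i=\partial/\partial s_i$. No change is needed if $E_is_j=\delta_{ij}$. Every $E$-stable ideal is generated by its intersection with $R_0$.

*Proof.* Consider the Taylor homomorphism

$$R\to (R/(s))[[w]],\qquad g\mapsto\sum_\alpha (E^\alpha g\bmod s)\,w^\alpha/\alpha!.$$

It is surjective on cotangent spaces, hence surjective. Its kernel is $E$-stable and contained in $(s)$. By induction the kernel lies in every power of $(s)$, so it is zero. This isomorphism takes $E_i$ to $\partial/\partial w_i$. Finally, the projection $g\mapsto\sum(-s)^\alpha E^\alpha g/\alpha!$ onto $R_0$ preserves stable ideals. Such an ideal therefore contains the Taylor coefficients of its elements. ∎

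Let $D_1,\dots,D_b$ be commuting derivations of $R$ preserving $\mathfrak m$. Decompose each $R/\mathfrak m^j$ into joint generalized eigenspaces. In the limit, every element of $R$ is a convergent sum of homogeneous elements, with *weights* in $k^b$. Weights add under multiplication, and stable ideals contain the homogeneous components of their elements. For any additive map $\varphi:k^b\to k$, multiplication by $\varphi(\mu)$ in weight $\mu$ defines a derivation $D_\varphi$. The coordinate projections give the semisimple parts of the $D_j$.

**Lemma 2.3.** Suppose $c\in(\operatorname{Frac}R)^*$ and $D_jc=\lambda_jc$ with $\lambda\in k^b$. Then $c$ is a ratio of homogeneous elements whose weights differ by $\lambda$. In particular $D_\varphi c=\varphi(\lambda)c$.

*Proof.* The nonzero ideal $\{g\in R:gc\in R\}$ is stable. It contains a nonzero homogeneous $g$, of weight $\mu$ say. Multiplication by $c$ is continuous on this ideal and intertwines $D_j+\lambda_j$ with $D_j$. So $gc$ has weight $\mu+\lambda$. ∎

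A *toric chart* $(M,P)$ of $R$ consists of a lattice $M$, a finitely generated saturated submonoid $P$ generating $M$, and a homomorphism $M\to(\operatorname{Frac}R)^*$, $m\mapsto z^m$. We require that it identify $R$ with the completion of $k[P]$ at a point of the closed orbit.

For $\xi\in\operatorname{Hom}(M,k)$, define $\partial_\xi z^m=\xi(m)z^m$. By Lemma 2.2 and the weight decomposition, an ideal stable under all $\partial_\xi$ is monomial. Thus a prime divisor belongs to the toric boundary exactly when its ideal is stable under all $\partial_\xi$.

**Lemma 2.4 (recognizing a toric chart).** Let $\Lambda$ be a lattice of rank $\dim R$. Let $c:\Lambda\to(\operatorname{Frac}R)^*$ be a homomorphism such that $d\log c$ takes a basis of $\Lambda$ to a basis of differentials. If the dual derivations preserve $R$, then $c$ extends to a toric chart whose lattice contains $\Lambda$ with finite index.

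*Proof.* The dual derivations span a commutative Lie algebra $\mathfrak t=\operatorname{Hom}(\Lambda,k)$. Let $\mathfrak t_0$ be the subspace preserving $\mathfrak m$, and let $E_1,\dots,E_a$ be a basis of a complement. Lemma 2.2 gives $R=R_0[[s]]$, with $\dim R_0=\dim\mathfrak t_0=:b$.

By Lemma 2.3, each element of $\mathfrak t_0$ agrees with its semisimple part on $c(\Lambda)$, and so equals it. Replacing the $s_i$ by their weight-zero components, we may assume that $\mathfrak t_0$ kills them.

A ratio of two elements of $R_0$ of equal weight is killed by $\mathfrak t$, so it lies in $k$ by Lemma 2.1. The weights of $R_0$ therefore form a sharp monoid $\overline P$, with one-dimensional weight spaces. It is finitely generated because $R_0$ is noetherian. The nonzero homogeneous fractions form an extension of the lattice $\overline P^{gp}$ by $k^*$. A splitting $p\mapsto z^p$ identifies $R_0$ with $k[[\overline P]]$. Hence $\overline P$ has rank $b$, and it is saturated because $R_0$ is normal.

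Lemma 2.3 gives a weight map $w:\Lambda\to\overline P^{gp}$. Its image spans $\mathfrak t_0^*$, so it has finite index. Comparing derivatives gives

$$c(\lambda)\in k^*\cdot z^{w(\lambda)}\exp\Big(\sum_iE_i(\lambda)s_i\Big).$$

Write $\Lambda=\Lambda_1\oplus\Lambda_2$ with $\Lambda_1=\ker w$. For a basis of $\Lambda_1$, the linear forms in the exponent are a basis of the span of the $s_i$. The group $R^*$ is divisible, so the homomorphism $w(\lambda)\mapsto c(\lambda)/z^{w(\lambda)}$ extends from $w(\Lambda_2)$ to $\overline P^{gp}$. Multiply $z$ by this extension. Together with $c|_{\Lambda_1}$, it gives the required chart $(\Lambda_1\oplus\overline P^{gp},\Lambda_1\oplus\overline P)$. ∎

## 3. The local form of the foliation

From now until the end of §6, $F$ is algebraically integrable and equiregular.

**Proposition 3.1.** Let $v\in V$, let $\overline P=\overline M_{V,v}$, and let $a$ be the rank of $F$ on the stratum of $v$. There is a presentation compatible with the log structure,

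$$\widehat{\mathcal O}_{V,v}=k[[\overline P]][[t_1,\dots,t_c,s_1,\dots,s_a]],$$

and a saturated sublattice $\Lambda_0\subset\overline P^{gp}$, such that $\widehat F$ is generated by the $\partial/\partial s_i$ and the $\partial_\xi$ with $\xi\in\Lambda_0^\perp\subset\operatorname{Hom}(\overline P^{gp},k)$.

*Proof.* Put $R=\widehat{\mathcal O}_{V,v}$ and let $I$ be the ideal of the stratum. Let $\mathfrak k=F(v)\cap\operatorname{Hom}(\overline P^{gp},k)$, which has dimension $b=r-a$. By (1), we can choose $s_i\in\mathfrak m$ and $m_j\in M_V^{gp}$ such that the forms $ds_1,\dots,ds_a,d\log m_1,\dots,d\log m_b$ restrict to a basis of $\widehat F^\vee$. The dual basis $E_i,D_j$ commutes, because these forms are closed and $F$ is involutive. Lemma 2.2 gives $R=R_0[[s]]$.

On the stratum, $F$ has rank $a$, the $E_i$ are independent, and $D_js_i=0$. So the $D_j$ vanish on the stratum, that is, $D_jR\subset I$. In particular they preserve $\mathfrak m$, and $R/I$ has weight zero. Choose $t_1,\dots,t_c\in R_0$ of weight zero that complete the $s_i$ to coordinates on $R/I$.

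Each principal monomial ideal is stable under the $E_i$ and $D_j$, so it has a homogeneous generator in $R_0$. Applying this to numerators and denominators of a basis of $\overline P^{gp}$, we choose a chart $p\mapsto z^p$ by homogeneous elements of $\operatorname{Frac}R_0$. Then $R=k[[\overline P]][[t,s]]$ and $E_i=\partial/\partial s_i$. The weight $w(p)$ of $z^p$ is obtained by evaluating the basis $D_j(v)$ of $\mathfrak k$ on $p$. Let $\Lambda_0=\ker w$, so that $\mathfrak k\subset\Lambda_0^\perp$.

Every $\xi\in\Lambda_0^\perp$ has the form $\varphi\circ w$ with $\varphi:k^b\to k$ additive, and then $\partial_\xi=D_\varphi$. By Lemma 2.3 this derivation kills every rational first integral of $F$. It therefore lies in $\widehat F$ generically, and hence everywhere, since $\widehat F$ is a direct summand of $\widehat T_V$. Nakayama's lemma finishes the proof. ∎

Adjoining the characters $\exp t_j$ and $\exp s_i$ gives a toric chart $(M_v,P_v)$ of $\widehat{\mathcal O}_{V,v}$. Put $\Lambda_v=\Lambda_0\oplus\mathbb Z^c$. This is a saturated sublattice of $M_v$ of rank $q$, and

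$$\widehat F=\langle\partial_\xi:\xi\in\Lambda_v^\perp\rangle. \tag{2}$$

## 4. The local structure of the Chow family

Let $U$ be the normalization of the closure of the graph of $V\dashrightarrow Y$. We recall its standard properties [AD, §3; Ko, I.3]. The map $U\to V$ is birational, and the generic fibre of $U\to Y$ is geometrically integral. Each fibre $U_y$ has pure dimension $r$ and maps finitely onto the support $|y|$ of the corresponding cycle. Since $Y$ is finite over a Chow variety of cycles of degree $d$, we have:

**(C)** Only finitely many $y$ have $|y|$ contained in a given closed subset of $V$ of dimension $r$.

Fix $y\in Y$, and put $O=\widehat{\mathcal O}_{Y,y}$ and $K=\operatorname{Frac}O$. For $u\in U_y$, the sections of $F$ span the $O$-linear derivations of $\operatorname{Frac}\widehat{\mathcal O}_{U,u}$. By Lemma 2.1 their field of constants $K_u$ is finite over $K$. The constants in $\widehat{\mathcal O}_{U,u}$ form the integral closure $O_u$ of $O$ in $K_u$. All rings below are excellent, so normalization commutes with completion.

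### Step 1. One point on each component

Let $Z$ be a component of $U_y$, and let $W$ be the stratum containing the generic point of its image. Choose $u\in Z$ mapping to a point $v\in W$, and apply Proposition 3.1 at $v$.

The $t_j$ are killed by $F$. They therefore lie in the maximal ideal of $O_u$, and so vanish on $Z$. Thus $\widehat{\mathcal O}_{Z,u}$ is finite over $k[[s_1,\dots,s_a]]$, which forces $a=r$. Consequently

$$\widehat{\mathcal O}_{V,v}=B[[s]],\qquad B=k[[\overline P]][[t]],$$

where $B$ is killed by $F$ and maps to $O_u$.

The variety $U$ is the normalization of its image in $Y\times V$. So $\widehat{\mathcal O}_{U,u}$ is finite and birational over the image of $O_u[[s]]$. Both $\widehat{\mathcal O}_{U,u}$ and $O_u[[s]]$ are normal domains of dimension $n$. Hence

$$\widehat{\mathcal O}_{U,u}=O_u[[s]]. \tag{3}$$

Fix one such point $u_i$ on each component of $U_y$.

### Step 2. A finite base change

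Let $K'$ be the field generated by all conjugates of all the $K_{u_i}$. Put $G=\operatorname{Gal}(K'/K)$, and let $(R,\mathfrak m)$ be the integral closure of $O$ in $K'$. Let $L$ be the normalization of the component of $U_R=U\times_Y\operatorname{Spec}R$ that dominates $\operatorname{Spec}R$.

The map $L\to U_R$ is surjective, because it is $G$-equivariant and $L$ surjects onto $U_R/G=U_O$. The closed fibre $L_0$ has pure dimension $r$. It is connected by Zariski's connectedness theorem.

By (3), the points $x\in L$ over $u_i$ correspond $G$-equivariantly to the $K$-embeddings $\iota:K_{u_i}\to K'$, and at these points

$$\widehat{\mathcal O}_{L,x}=R[[s]].$$

Call them **test points**. Every component of $L_0$ contains a test point, so $L\to\operatorname{Spec}R$ is smooth at all generic points of $L_0$. By the choice of $K'$, the group $G$ acts faithfully on the set of test points.

We claim that *for every $x\in L_0$, the field of $F$-constants in $\operatorname{Frac}\widehat{\mathcal O}_{L,x}$ is $K'$.* Let $R_1$ be the integral closure of $R$ in this field. It is finite over $R$ by Lemma 2.1, and local with residue field $k$. Let $C$ be the localization of $\widehat{\mathcal O}_{L,x}$ at a generic point of its closed fibre.

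The homomorphism $R\to C$ is regular. So $C\otimes_RR_1$ is normal and local, hence a domain. Multiplication $C\otimes_RR_1\to C$ is a surjection of domains of equal dimension, hence an isomorphism. Thus $R_1=R$, proving the claim.

### Step 3. Comparing derivatives along the closed fibre

Let $x\in L_0$ map to $v\in V$. Since $U\to V$ is birational, the $\partial_\xi$ of the chart $M_v$ extend to $\operatorname{Frac}\widehat{\mathcal O}_{L,x}$ and span its derivations. By (2) and Step 2, we have $z^\lambda\in K'^*$ for $\lambda\in\Lambda_v$.

As $\lambda$ runs through a basis of $\Lambda_v$, the forms $d\log z^\lambda$ are independent, so they form a basis of the differentials of $K'$. Let $\mathfrak t_x$ be the $k$-span of the dual derivations. By the chain rule, the $\partial_\xi$ preserve $K'$, and their restrictions are exactly the elements of $\mathfrak t_x$.

For $g\in R$ and $m\ge0$, define a fractional ideal

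$$J_{m,x}(g)=\sum_{0\le j\le m}\ \sum_{D_1,\dots,D_j\in\mathfrak t_x}R\cdot D_1\cdots D_jg\ \subset K'.$$

**Lemma 4.1.** $J_{m,x}(g)$ is independent of $x\in L_0$.

*Proof.* Local sections $\delta$ of $T_V$ act on the function field $k(L)=k(V)\cdot K'$, independently of $x$. Indeed, for $g'\in K'$, write $dg'=\sum g_j\,dy_j$, with $g_j\in K'$ and $(y_j)$ a transcendence basis of $k(Y)$. Then $\delta g'=\sum g_j\,\delta y_j$.

Let $\mathcal J\subset k(L)$ be the $\mathcal O_L$-module generated locally by the elements $\delta_1\cdots\delta_jg$, where $j\le m$ and the $\delta_i$ run through a local basis of $T_V$. By the Leibniz rule it does not depend on the basis, so it is a coherent sheaf. For the same reason, its completion at $x$ can be computed with a formal basis of derivations $\partial_\xi$. This completion is $J_{m,x}(g)\widehat{\mathcal O}_{L,x}$. Hence $\mathcal J_x=J_{m,x}(g)\mathcal O_{L,x}$.

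Let $\eta$ be the generic point of any component of $L_0$ through $x$. The map $R\to\mathcal O_{L,\eta}$ is faithfully flat by Step 2. Therefore

$$J_{m,x}(g)=K'\cap\mathcal J_\eta .$$

So $J_{m,x}(g)$ is constant on each component, and $L_0$ is connected. ∎

### Step 4. The derivations preserve $R$

Define

$$A=\{g\in R: J_{m,x}(g)\subset R\text{ for all }m\}.$$

By Lemma 4.1, this subring is independent of $x$ and stable under every $\mathfrak t_x$. By the chain rule, it is closed under substituting elements of $A\cap\mathfrak m$ into formal power series.

For a test point $x$, let $B_x$ be the ring $B$ of Step 1. It maps to $R$ and is stable under the $\partial_\xi$, so its image lies in $A$. Thus $A$ contains the image $A_0$ of the completed tensor product of all the $B_x$.

*The ring $R$ is finite over $A_0$.* By completeness, it suffices to show that a prime $\mathfrak q\subset R$ containing the maximal ideal of $A_0$ equals $\mathfrak m$. Let $Z$ be the closure in $L$ of a component of the fibre over $\mathfrak q$. By properness and semicontinuity, $\dim(Z\cap L_0)\ge r$. So $Z$ contains a component of $L_0$, and hence a test point $x$.

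The map $B_x[[s]]\to(R/\mathfrak q)[[s]]$ factors through $k[[s]]=\widehat{\mathcal O}_{L_0,x}$, so it kills the ideal of $|y|$. Therefore $Z$ maps into $|y|$. It follows that the cycle parametrized by $\mathfrak q$ is supported in $|y|$. By (C), $\mathfrak q$ maps to a closed point of $Y$, which must be $y$. Hence $\mathfrak q=\mathfrak m$.

In particular $A$ is a complete noetherian local domain. Let $\widetilde A\subset R$ be its normalization.

*We have $\widetilde A=R$.* Let $x$ be the test point given by $\iota:K_{u_i}\to K'$, with image $v$. The map $\mathcal O_{V,v}\to R[[s]]$ lands in $\widetilde A[[s]]$. Since $k(U)=k(V)$,

$$\mathcal O_{U,u_i}\subset\operatorname{Frac}(\widetilde A[[s]])\cap R[[s]]=\widetilde A[[s]].$$

The equality holds because $\widetilde A[[s]]$ is normal and $R[[s]]$ is finite over it. Completing and using (3) gives $\iota(O_{u_i})\subset\widetilde A$. These rings generate the field $K'$, so $\widetilde A=R$.

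By Seidenberg's theorem, every $\mathfrak t_x$ preserves $R$.

### Step 5. Toric charts

Let $x\in L_0$ have image $v$. By Lemma 2.4, $\Lambda_v\to K'^*$ extends to a toric chart $(M_x,P_x)$ of $R$, with $\Lambda_v\subset M_x$ of finite index. Its boundary does not depend on $x$. Indeed, a height-one prime $\mathfrak p$ belongs to the boundary exactly when $J_{1,x}(g)\subset\mathfrak p$ for all $g\in\mathfrak p$.

Put

$$M'=M_v\oplus_{\Lambda_v}M_x,\qquad P'=\text{the saturation of }P_v+P_x\text{ in }M'. \tag{4}$$

Since $\Lambda_v$ is saturated in $M_v$, the groups $M'$ and $M'/M_x$ are lattices, of ranks $n$ and $r$. The sublattice $M_v\subset M'$ has finite index.

By normality, $P'$ maps to $\widehat{\mathcal O}_{L,x}$. Only units of $P'$ map to units, because this holds for $P_v$ and $P_x$. So $x$ determines a point of the closed orbit of $\operatorname{Spec}k[P']$. Let $C'$ be the completed local ring at that point.

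The maps from $R$ and $\widehat{\mathcal O}_{V,v}$ to $\widehat{\mathcal O}_{L,x}$ factor through $C'$. Also $L$ is the normalization of its image in $\operatorname{Spec}R\times V$. As in Step 1, we conclude that $C'=\widehat{\mathcal O}_{L,x}$. Thus $(M',P')$ is a toric chart of $\widehat{\mathcal O}_{L,x}$. Its boundary is the preimage of $\partial V$, since $M_v\subset M'$ has finite index.

### Step 6. Flatness and reduced fibres

Let $\phi:\sigma\to\kappa$ be the map of cones dual to $P_x\to P'$. Choose $w\in\phi(\operatorname{relint}\sigma)\subset\operatorname{relint}\kappa$. Each vertex of the polyhedron $\phi^{-1}(w)\subset\sigma$ lies in the relative interior of a face $\tau$ on which $\phi$ is injective.

The orbit closure of $\tau$ meets the toric fibre through $x$ in dimension at least $r+\dim\kappa-\dim\tau$. Near $x$, this fibre has dimension $r$ and is generically reduced, by Step 2. So $\dim\tau=\dim\kappa$, and the preimage of the orbit of $\kappa$ is reduced along the orbit of $\tau$. The latter says that the maximal ideal of the sharp dual monoid of $\kappa$ generates that of $\tau$. The map of these monoids is therefore surjective, and it is bijective by rank. Thus $\tau\to\kappa$ is an isomorphism of cones and of their lattices.

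Given $p\in P'$, choose a vertex of $\phi^{-1}(w)$ at which $p$ is minimal, and let $\tau$ be its face. Choose $\ell\in M_x$ agreeing with $p$ on $\tau$. Then $p_0=p-\ell$ vanishes on $\tau$ and is nonnegative on $\phi^{-1}(w)$. Any point of $\sigma$ can be moved over a positive multiple of $w$ by adding a point of $\tau$. Hence $p_0\in P'$. Restriction to $\tau$ now gives

$$P'\cap(p+M_x)=p_0+P_x.$$

So $P'$ is a free $P_x$-set. In particular $P_x\to P'$ is integral and $k[P']$ is free over $k[P_x]$.

The coordinate ring of the fibre through $x$ is graded by the lattice $M'/M_x$, with basis the monomials $z^{p_0}$. Each multiple of $p_0$ also vanishes on $\tau$, so these monomials are not nilpotent. The fibre is therefore reduced. This holds at every $x\in L_0$. By properness and openness, $L\to\operatorname{Spec}R$ is flat with geometrically reduced fibres.

## 5. The stack and its stabilizers

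### Proof of Theorem A(1)

The stack $\mathcal Y$ is proper, irreducible and Deligne–Mumford by construction. Distinct general leaves give distinct branchvarieties, and these have no automorphisms. So the cycle map, which exists because $\mathcal Y$ is normal [Ko, I.3], is a birational morphism $\mathcal Y\to Y$.

By §4, $L$ is a $G$-equivariant family of branchvarieties over $R$. Since $R$ is normal, it defines a map

$$[\operatorname{Spec}R/G]\longrightarrow\mathcal Y\times_Y\operatorname{Spec}O. \tag{5}$$

This map is proper, quasi-finite and birational. It is representable because $G$ acts faithfully on $L_0$. Its target is normal, so it is an isomorphism by Zariski's main theorem. Hence $Y$ is the coarse space of $\mathcal Y$, and $R$ and $\widehat{\mathcal O}_{L,x}$ are completed local rings of étale charts of $\mathcal Y$ and $\mathcal U$.

In the charts of Step 5, $\partial\mathcal U$ is the toric boundary. It contains the fibres over the toric boundary of $\operatorname{Spec}R$, and no component of any other fibre. So $\partial\mathcal Y$ is also the toric boundary. By (L1), (2) and (4), both stacks are log smooth, $\pi$ is log smooth, $e$ is log étale, and $T_{\mathcal U/\mathcal Y}=e^*F$. By Step 6 and (L2), $\pi$ is saturated.

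The map $e$ is proper and birational. Over $V^\circ$ it is also étale, so it is an isomorphism there. The log stack $\mathcal U\times_V\mathcal U$ is log smooth, hence normal with dense interior, and its interior is $V^\circ$. The diagonal of $e$ is thus a finite birational map to a normal stack, and so an isomorphism. The log structures agree because both are divisorial. Hence $e$ is a monomorphism. ∎

We record two consequences. First, (4) shows:

$$\overline M^{gp}_{\mathcal U}\text{ is generated by the images of }\overline M^{gp}_V\text{ and }\overline M^{gp}_{\mathcal Y}. \tag{6}$$

Second, *$e$ remains surjective after any base change.* Indeed, every point of a log scheme is the image of a standard log point. In a toric chart, a standard log point of $V$ extends to an arc with generic point in $V^\circ$. By properness, this arc lifts to $\mathcal U$ after a ramified base change. The lift is a log morphism because its generic point lies in the interior.

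### Stabilizers

Let $y^\dagger$ be the closed point of $\operatorname{Spec}R$ with its induced log structure, and let $\overline P_y$ be its characteristic monoid. Then $G$ acts on $y^\dagger$, and $L_0=\mathcal U\times_{\mathcal Y}y^\dagger$. Say that $g\in G$ *fixes a log point* if it fixes some morphism from a log point to $y^\dagger$.

At a test point $x$ we have $\overline M_{L_0,x}=\overline P_y$. Let $\Gamma_x\subset\overline P_y^{gp}$ be the image of $\overline M^{gp}_{V,v}$, where $v=e(x)$. It is also the image of $\Lambda_v$.

**Lemma 5.1.**

(a) The subgroups $\Gamma_x$, for $x$ a test point, generate $\overline P_y^{gp}$.

(b) If $g$ fixes a log point and acts trivially on $T_{\mathcal Y}(y)$, then $g=1$.

(c) If $\chi=\pm1$, then no $g\ne1$ fixes a log point, and $Y$ is toroidal at $y$.

*Proof.* If $g$ acts trivially on $\overline P_y$, define $\theta_g:\overline P_y^{gp}\to k^*$ by evaluating $g(z^m)/z^m$ at the closed point. This character is independent of the chart. It is trivial if $g$ fixes a log point.

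Let $G_x$ be the stabilizer of any point $x\in L_0$. An element $g\in G_x$ fixes $z^\lambda$ for $\lambda\in\Lambda_v$. So it multiplies each $z^m$, $m\in M_x$, by a root of unity, which is $1$ when $z^m$ is a unit. We obtain:

**(S)** $G_x$ acts trivially on $\overline P_y$ and on the closed stratum of $\operatorname{Spec}R$, and $g\mapsto\theta_g$ is injective on $G_x$.

(a) Let $\theta$ be a character of $\overline P_y^{gp}$ that is trivial on every $\Gamma_x$. Let $x$ be a test point over $u_i$. Rescaling the chart $M_x$ by $\theta$ gives an automorphism $g_x$ of $R$ fixing the image of $B_x$.

Extend $g_x$ to $R[[s]]$ by fixing $s$. It fixes $\mathcal O_{V,v}$, hence $k(U)$, hence $\widehat{\mathcal O}_{U,u_i}$. Thus $g_x\in G_x$ and $\theta_{g_x}=\theta$. Since it fixes $s$, it acts trivially on the component of $L_0$ through $x$.

If the components through test points $x$ and $x'$ meet, then (S) at a common point gives $g_x=g_{x'}$. By connectedness, all the $g_x$ are equal. This element fixes every test point, so it is $1$. Hence $\theta=1$, which proves (a).

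(b) By (1), $g$ acts trivially on $\overline P_y$ and on the tangent space of the stratum. Also $\theta_g=1$. So $g$ is unipotent on $\mathfrak m/\mathfrak m^2$. Having finite order, it acts trivially on $\mathfrak m/\mathfrak m^2$, and therefore on $R$.

(c) By flatness, $\chi(L_0,\mathcal O)=\pm1$. Let $g\neq1$ have prime power order, and let $\zeta$ be a primitive root of unity of that order. The number

$$\sum_i(-1)^i\operatorname{tr}\big(g\mid H^i(L_0,\mathcal O)\big)\in\mathbb Z[\zeta]$$

is congruent to $\pm1$ modulo the proper ideal $(1-\zeta)$, so it is nonzero. For a fixed-point-free automorphism of finite order of a projective scheme, this number vanishes [BFQ]. Hence $g$ lies in some $G_x$.

Elements of prime power order generate $G$. By (S), $G$ therefore acts trivially on $\overline P_y$ and on the closed stratum. The homomorphism $g\mapsto\theta_g$ is injective, because its kernel contains no element of prime order. This proves the first assertion.

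By averaging, choose semi-invariant monomials and invariant coordinates $t$ along the stratum. Then $G$ acts on $R=k[[\overline P_y]][[t]]$ through the torus. So $O=R^G$ is a completed toric ring, with boundary the image of $\partial\mathcal Y$. ∎

## 6. The moduli property

**Lemma 6.1.** Let $S$ be a log point with characteristic monoid $Q$, and let $X$ be a log scheme over $S$.

(a) If $m\in M_X^{gp}$ and $d\log m=0$ in $\Omega_{X/S}$, then at each point the class of $m$ in $\overline M_X^{gp}\otimes\mathbb Q$ comes from $Q^{gp}\otimes\mathbb Q$.

(b) Suppose $X\to S$ is log smooth and saturated. A function $g$ with $dg=0$ is locally constant. A section $m$ of $M_X$ with $d\log m=0$ comes locally from a unique element of $M_S$.

*Proof.* For (a), apply the residue map $\Omega_{X/S}(x)\to\operatorname{coker}(Q^{gp}\to\overline M^{gp}_{X,x})\otimes k$.

For (b), by (L2), $X$ is reduced and has a dense open subset that is strict and smooth over $S$. The function $g$ is locally constant there, and hence on $X$. By (a) and (L2), the class of $m$ lies in $Q$. So locally $m$ is an element of $M_S$ times a unit, and this unit has zero differential. ∎

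**Lemma 6.2.** A quasi-finite log étale morphism is Kummer.

*Proof.* By Kato's chart criterion, the morphism is locally étale over the base change of a toric map given by a finite-index map of lattices and an inclusion of cones $\sigma'\subset\sigma$. We may arrange that the given points lie on the closed orbits. If $\sigma'\ne\sigma$, some face of $\sigma'$ of dimension less than $\dim\sigma$ meets the relative interior of $\sigma$. Its orbit closure gives a positive-dimensional fibre through the given point. So $\sigma'=\sigma$, which is the Kummer condition. ∎

**Proposition 6.3.** For every family of stable log leaves $(X/S,f)$, the projection $\widetilde X=X\times_V\mathcal U\to X$ is an isomorphism.

*Proof.* The projection is a surjective log étale monomorphism, so it suffices to prove that it is strict. This can be checked on closed fibres. Assume therefore that $S$ is a log point, with monoid $Q$. The map $h:\widetilde X\to\mathcal Y$ has zero log differential relative to $S$, because $T_{\widetilde X/S}$ is the pullback of $F$.

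*Step 1: base change to a standard log point.* Every point of $\widetilde X$ lifts to $\widetilde X_1=\widetilde X\times_SS_1$ for some standard log point $S_1\to S$. By (L2) we may take $\widetilde X_1$ saturated over $S_1$. By Lemma 6.1(b), each connected component of $\widetilde X_1$ maps to a single point $y\in Y$. Being reduced, it maps to the residual gerbe $BG$ at $y$.

Let $Z$ be a connected component of $\widetilde X_1\times_{\mathcal Y}y^\dagger$. It is finite, strict and étale over a component of $\widetilde X_1$. By Lemma 6.1(b), the map $Z\to y^\dagger$ factors through $S_1$. We obtain a map

$$Z\to L_0\times_{y^\dagger}S_1 .$$

It is finite because $f$ is finite. It is log étale because both relative tangent bundles are pullbacks of $F$. By Lemma 6.2 and (L3) it is open. Since $L_0$ is connected,

$$Z\to L_0\ \text{ is surjective.} \tag{7}$$

*Step 2: the projection is Kummer.* By (7), every $y\in Y$ in the image of $\widetilde X$ satisfies $|y|\subset f(X)$. By (C) there are finitely many such $y$. Each fibre of $\mathcal U\to Y$ is quasi-finite over $V$, and $\widetilde X$ is finite over the ordinary fibre product of $X$ and $\mathcal U$ over $V$. Hence $\widetilde X\to X$ is quasi-finite. By Lemma 6.2 it is Kummer. In particular $Q^{gp}\subset\overline M_X^{gp}\subset\overline M_{\widetilde X}^{gp}$ at every point.

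*Step 3: the projection is strict.* Let $Z'$ be a connected component of $\widetilde X\times_{\mathcal Y}y^\dagger$, which is strict over $\widetilde X$. By Lemma 6.1(a), at each point of $Z'$ the map $\overline P_y^{gp}\to\overline M^{gp}_{Z'}\otimes\mathbb Q$ factors uniquely through a homomorphism

$$\psi:\overline P_y^{gp}\to Q^{gp}\otimes\mathbb Q .$$

A relation in a stalk holds in a neighbourhood, so $\psi$ is locally constant. It is therefore constant on $Z'$.

Some $Z$ from Step 1 maps to $Z'$. By (7), $Z'$ contains a point over each test point $x$. At such a point, $\Gamma_x$ comes from $\overline M_V^{gp}$ and hence maps into $\overline M_X^{gp}$. By (L2),

$$\psi(\Gamma_x)\subset\overline M_X^{gp}\cap(Q^{gp}\otimes\mathbb Q)=Q^{gp}.$$

Lemma 5.1(a) now gives $\psi(\overline P_y^{gp})\subset Q^{gp}$.

By (6), $\overline M^{gp}_{\widetilde X}$ is generated by $\overline M_X^{gp}$ and the image of $\overline P_y^{gp}$. So it equals $\overline M_X^{gp}$. A Kummer map of saturated monoids that is bijective on groups is an isomorphism. Hence the projection is strict. ∎

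### Proof of Theorem A(2)–(4)

Proposition 6.3 gives the unique lift $X\to\mathcal U$. Let $h:X\to\mathcal Y$ be its composite with $\pi$.

**Holonomy.** Let $s\in S$, with its induced log structure. As above, $X_s$ maps to the residual gerbe $BG$ at some $y$. Let $Z$ be a connected component of the $G$-torsor $X_s\times_{\mathcal Y}y^\dagger$, and let $G'\subset G$ be its stabilizer. By Lemma 6.1(b), $Z\to y^\dagger$ factors through a unique map $s\to y^\dagger$. Hence $G'$ fixes this log point.

We have $e^*(T_V/F)=\pi^*T_{\mathcal Y}$, and sections pulled back from $\mathcal Y$ are horizontal for the Bott connection. By Lemma 6.1(b), the global horizontal sections on $X_s$ are therefore $T_{\mathcal Y}(y)^{G'}$. By Lemma 5.1(b), they generate the bundle exactly when $G'=1$, that is, when the torsor is trivial. Lemma 5.1(c) now proves part 4.

**Uniqueness of descent.** We have $\rho_*\mathcal O_X=\mathcal O_S$, because $\rho$ is proper and flat with reduced connected geometric fibres. Together with (L2), this shows that $M_S\to\rho_*M_X$ is injective.

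It follows that the pullback functor $\mathcal Y(S)\to\mathcal Y(X)$ is fully faithful. Indeed, the scheme of isomorphisms between the underlying maps of two objects is finite over $S$, so any $S$-map from $X$ to it descends uniquely. Compatibility with log structures can then be checked on $X$.

**Existence of descent.** Assume that the holonomy is trivial. By full faithfulness, it suffices to descend $h$ étale locally near a point $s$.

The map $X\to Y$ contracts the closed fibres of $\rho$, so it factors through the underlying scheme of $S$. Étale locally on $Y$, write $\mathcal Y=[Y'/G]$ with $Y'$ affine. The resulting $G$-torsor on $X$ is trivial on $X_s$. By proper base change it is trivial over an étale neighbourhood of $s$. Thus $h$ lifts to $Y'$, and the underlying map of this lift factors through $S$.

Let $m$ be the pullback to $X$ of a local section of $M_{Y'}$. It is defined over an étale neighbourhood in $S$, and $d\log m=0$ in $\Omega_{X/S}$. By Lemma 6.1(b), on any given closed fibre it agrees with a local section $m_0$ of $M_S$. Then $m/m_0$ is a unit along that fibre. By properness it is a unit over a neighbourhood in $S$, so it belongs to $\mathcal O_S^*$. Hence $m\in M_S$, and $h$ descends to a log morphism $S\to\mathcal Y$.

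**Conclusion.** The induced map $X\to\mathcal U\times_{\mathcal Y}S$ is finite and induces an isomorphism on relative log tangent bundles. By (L1) and Lemma 6.2 it is Kummer étale. It is surjective because the fibres of $\pi$ are connected. This proves part 2.

At the generic points of the fibres this cover is strict. So if its degree is $\delta$, the family $X$ has degree $\delta d$. By (L3), a family of degree $d$ with trivial holonomy is therefore a pullback of $\mathcal U$. Conversely, every pullback of $\mathcal U$ is such a family.

Finally, consider an isomorphism over $S\times V$ between two pullbacks. Since $e$ is a monomorphism, it induces a unique isomorphism between their maps to $\mathcal U$. By full faithfulness, it comes from a unique isomorphism in $\mathcal Y(S)$. This proves part 3. ∎

## 7. Sharpness and group actions

**Proposition 7.1.** Let $F\subset T_V$ be a subbundle. Suppose there are a log smooth morphism $\pi:\mathcal U\to\mathcal Y$ of log smooth Deligne–Mumford stacks, and a proper birational log étale map $e:\mathcal U\to V$, with $T_{\mathcal U/\mathcal Y}=e^*F$. Then $F$ is equiregular.

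*Proof.* At $x\in\mathcal U$, the intersection of $T_{\mathcal U/\mathcal Y}(x)$ with $\operatorname{Hom}(\overline M^{gp}_x,k)$ is the annihilator of the image of $\overline M^{gp}_{\pi(x)}$. Its dimension is constant along strata. So $T_{\mathcal U/\mathcal Y}$ is equiregular.

Let $v\in V$. Lifting arcs as in §5 shows that the finitely many cones of points over $v$ cover the rational interior points of the cone of $v$. So at some $x$ over $v$, the groups $\overline M_x^{gp}$ and $\overline M_v^{gp}$ have equal rank. There $de$ identifies the two sequences (1), so the stratum of $x$ is étale over that of $v$ near $x$. Hence $F$ has constant rank on the stratum near $v$. ∎

Equiregularity is not automatic for subbundles. On $\mathbb P^2$, take as boundary the line $x=0$ and the line at infinity. The field $x\partial_x+y\partial_y$ spans an algebraically integrable subbundle of $T_{\mathbb P^2}$. Its Chow family is the blowup of the origin, which is not log étale.

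### Proof of Corollary B

The image $F$ is a subbundle. Its rank on a stratum is the dimension of the orbits there, so it is equiregular. It is algebraically integrable by Rosenlicht's theorem, and its general leaf closures are orbit closures. So Theorem A applies and $Y$ is the normalized Chow quotient.

(1) The stack $\mathcal U$ is the normalization of an $H$-stable closed substack of $\mathcal Y\times V$. So $H$ acts on $\mathcal U$ over $\mathcal Y$, preserving the boundary, and hence acts on every pullback.

Any action making $f$ equivariant gives an isomorphism between the two objects of $\mathcal Y(H\times S)$ defined by $(h,x)\mapsto hf(x)$ and $(h,x)\mapsto f(x)$. This isomorphism is the identity over $1\times S$. It is unique, because $H$ is connected and the diagonal of $\mathcal Y$ is unramified and separated.

(2) A general fibre of $\pi$ is toroidal, so it has rational singularities. If $H$ is linear, this fibre is unirational. Hence $\chi=1$, and Theorem A(4) applies.

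(3) A logarithmic stable toric variety over $V$ is a proper, log smooth, saturated family $X\to S$ with an $H$-action and an equivariant log morphism $f:X\to V$, whose underlying family belongs to the Alexeev–Brion stack [AM, §4]. We fix the type of a general orbit closure, so the degree is $d$. The *main component* is the closure of the locus of normalized general orbit closures.

For such a family, the composite

$$\mathfrak h\otimes\mathcal O_X\to T_{X/S}\to f^*T_V$$

is an isomorphism onto the subbundle $f^*F$. Since $T_{X/S}$ is locally free of rank $\dim H$, the first arrow is an isomorphism. So $X$ is a family of stable log leaves of degree $d$.

Conversely, the general fibre of $\pi$ is a normal toric variety. The Alexeev–Brion stack is proper [AB], and limits of branchvarieties are unique. So every fibre of $\pi$ is a stable toric variety of the same type. Together with parts 1 and 2, this gives the equivalence.

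The resulting map from $\mathcal Y$ to the main component is finite and birational, since its composite to the closure in the stack of branchvarieties is. It is therefore the normalization. ∎

### Examples

**The toric case.** Let $V$ be toric and $H$ a subtorus. Then $\mathfrak h\otimes\mathcal O_V$ is a constant subbundle of the trivial bundle $T_V$, and the strata are orbits of the big torus. So Corollary B applies.

The toric Chow stack constructed in [AM, §3] is normal, has coarse space $Y$, and carries a family of stable log leaves of degree $d$. Its lattice on a cone is defined as the intersection of the projected lattices of the components of the fibre. Its stabilizers therefore act faithfully on the fibres. Its map to $\mathcal Y$ is thus representable, finite and birational, hence an isomorphism. This recovers the main theorem of [AM].

**Spherical and semiabelian targets.** Suppose a connected group $\mathbf G$ acts on $V$ and its Lie algebra $\mathfrak g$ generates $T_V$, so that $V$ is log homogeneous [Br]. Examples are projective toroidal spherical varieties and projective toroidal equivariant compactifications of semiabelian varieties. The strata are the $\mathbf G$-orbits. Write $V^\circ=\mathbf G/\mathbf K$.

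Let $H\supset\mathbf K^\circ$ be a connected normal subgroup with $\mathbf G/H$ semiabelian. The invariant forms on $\mathbf G/H\mathbf K$ pull back to logarithmic forms on $V$. They identify the cokernel of $\mathfrak h\otimes\mathcal O_V\to T_V$ with $(\mathfrak g/\mathfrak h)\otimes\mathcal O_V$. The $H$-orbits in a stratum are translates of one another. So Corollary B applies. For reductive $\mathbf G$, this covers every connected $H$ containing $[\mathbf G,\mathbf G]$ and $\mathbf K^\circ$.

**Arbitrary algebraic foliations.** The first paragraph of the proof of Proposition 7.1 shows that the relative log tangent bundle of a log smooth morphism of toroidal varieties is equiregular. Every dominant rational map of projective varieties with geometrically integral generic fibre is birational to such a morphism [AbK, Theorem 2.1]. So every algebraically integrable foliation has a projective birational model to which Theorem A applies.

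## References

[AbK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[ATW] D. Abramovich, M. Temkin, J. Włodarczyk, *Principalization of ideals on toroidal orbifolds*, J. Eur. Math. Soc. 22 (2020).

[AB] V. Alexeev, M. Brion, *Stable spherical varieties and their moduli*, Int. Math. Res. Pap. (2006).

[AlK] V. Alexeev, A. Knutson, *Complete moduli spaces of branchvarieties*, J. reine angew. Math. 639 (2010); arXiv:math/0602626.

[AC] E. Amerik, F. Campana, *Specialness and isotriviality for regular algebraic foliations*, arXiv:1709.07420.

[AD] C. Araujo, S. Druel, *On Fano foliations*, Adv. Math. 238 (2013).

[AM] K. Ascher, S. Molcho, *Logarithmic stable toric varieties and their moduli*, Algebr. Geom. 3 (2016); arXiv:1412.3766.

[BFQ] P. Baum, W. Fulton, G. Quart, *Lefschetz–Riemann–Roch and coherent sheaves on singular varieties*, Acta Math. 143 (1979).

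[Br] M. Brion, *Log homogeneous varieties*, Proceedings of the XVIth Latin American Algebra Colloquium, 2007.

[CC] C.-W. Chang, Y.-A. Chen, *On toric and toroidal foliations*, arXiv:2308.05053.

[CS] Q. Chen, M. Satriano, *Chow quotients of toric varieties as moduli of stable log maps*, Algebra Number Theory 7 (2013).

[Il] L. Illusie, *An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic étale cohomology*, Astérisque 279 (2002).

[KSZ] M. Kapranov, B. Sturmfels, A. Zelevinsky, *Quotients of toric varieties*, Math. Ann. 290 (1991).

[Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins, 1989.

[KT] S. Keel, J. Tevelev, *Geometry of Chow quotients of Grassmannians*, Duke Math. J. 134 (2006).

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Mo] S. Molcho, *Universal stacky semistable reduction*, arXiv:1601.00302.

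[Og] A. Ogus, *Lectures on Logarithmic Algebraic Geometry*, Cambridge, 2018.

[Ol] M. Olsson, *Compactifying Moduli Spaces for Abelian Varieties*, Lecture Notes in Math. 1958, Springer, 2008.

[Se] A. Seidenberg, *Derivations and integral closure*, Pacific J. Math. 16 (1966).

[SO] L. E. Solá Conde, G. Occhetta, *A two-step approach to Chow quotients*, arXiv:2605.05943.

[Ts] T. Tsuji, *Saturated morphisms of logarithmic schemes*, Tunis. J. Math. 1 (2019).
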